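# Extended Statistical Thermal Model and Unique Freeze-out Profiles from Rapidity Spectra of Hadrons

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

We study what the rapidity spectra of hadrons determine in the extended statistical thermal model, where fireballs are spread along the beam axis. Earlier analyses have taken the temperature to be constant, tied it to a freeze-out curve, or parameterized it. We prove that no such ansatz is needed for a unique answer. The six spectra $dN/dy$ of $\pi^\pm$, $K^\pm$, $p$ and $\bar p$, given on any rapidity interval, determine the fireball volume, $T$, $\mu_B$, $\mu_S$, $\mu_Q$ and $\gamma_S$ as six free functions of the fireball rapidity $y_{FB}$. The result includes quantum statistics, resonance decay cascades and a prescribed transverse flow. Its main conditions are that the source is finite in extent and that $d\ln T/dy_{FB}>-1$. We derive explicit equations for the reconstruction. For direct Boltzmann emission without transverse flow, and $|d\ln T/dy_{FB}|<1$, one spectrum already fixes the whole temperature profile, even against competing sources with temperature fluctuations. We also show that increasingly accurate fits converge to the true profiles, though in the worst case only logarithmically.

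## 1. INTRODUCTION

The rapidity dependence of hadron yields shows how the chemical conditions vary along the beam axis in a nucleus-nucleus collision. BRAHMS has measured pions, kaons, protons and antiprotons over about three units of rapidity at $\sqrt{s_{NN}}=200$ GeV [1], and STAR has measured the same species in the beam energy scan [2]. Such data offer a way to explore the phase diagram at a fixed beam energy. The difficulty is that the hadrons seen at one rapidity come from many regions of the source, and many of them come from decays.

Stiles and Murray [3] found a rapidity dependent baryon chemical potential in the BRAHMS data. Biedroń and Broniowski [4] included transverse flow and resonance decays, using a fixed temperature and power-law chemical potentials. Becattini, Cleymans and Strümpfer [5] used a Gaussian distribution of fireballs whose temperature follows the freeze-out curve. Uddin *et al.* [6] described the shapes of the pion, kaon, proton and antiproton spectra with a single temperature. Stephanov and Yin [7] reconstructed a freeze-out surface from pions by the maximum entropy method, at an assumed constant temperature and without decays. More recently Du, Gao, Jeon and Gale [8, 9] let the temperature, chemical potential and volume vary independently, through parameterized profiles fitted to thermal yields from hydrodynamics. They found significant model uncertainties away from midrapidity [8].

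These works show that particular profiles describe the spectra. They leave open whether different profiles could give exactly the same spectra. To our knowledge no uniqueness result has been available for an unknown, rapidity dependent temperature.

## 2. MODEL

We write $\eta$ for the fireball rapidity $y_{FB}$. The primary spectrum of a hadron $j$ is

$$\frac{dN^j}{dy\,d^2p_T}=\frac{g_j}{(2\pi)^3}\int_{Y_-}^{Y_+}\!d\eta\,V(\eta)\int\! dw(\gamma)\int\!\frac{d\phi}{2\pi}\,\frac{m_T\cosh(y-\eta)-\chi\, v p_T\cos\phi}{\lambda_j^{-1}e^{E^*/T}\pm1},\tag{1}$$

$$E^*=\gamma\,[m_T\cosh(y-\eta)-vp_T\cos\phi],\qquad \lambda_j=\gamma_S^{\,k_j}\,e^{(B_j\mu_B+S_j\mu_S+Q_j\mu_Q)/T}.\tag{2}$$

Here $v$ and $\gamma$ are the transverse velocity and Lorentz factor of an element of the fireball, and $E^*$ is the energy in its rest frame. The number of strange valence quarks and antiquarks is $k_j$. The choice $\chi=0$ gives the blast wave [10], and $\chi=1$ gives the freeze-out of [4].

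The distribution $w$ is prescribed. Without transverse flow it is a unit weight at $\gamma=1$, and we then put $\nu=0$. Otherwise we assume that near $\gamma=1$

$$dw=(\gamma-1)^{\nu-1}w_0(\gamma)\,d\gamma,\qquad \nu>0,\tag{3}$$

with $w_0$ analytic and $w_0(1)>0$. A uniform disc whose velocity grows as the $k$-th power of the radius has $\nu=1/k$. The distribution is cut at a prescribed $\gamma_{\max}(\eta)$, bounded away from 1 and from infinity.

The model of [6] has Boltzmann statistics, no transverse flow, $\mu_Q=0$, $\gamma_S=1$, local strangeness neutrality, and

$$V\propto e^{-\eta^2/2\sigma^2},\qquad \mu_B=a+b\,\eta^2,\qquad T=\text{constant}.\tag{4}$$

In this letter all six profiles and both ends $Y_\pm$ are unknown. We call a source *admissible* if it meets three conditions:

1. The ends $Y_-<Y_+$ are finite. $V$ is continuous on $[Y_-,Y_+]$ and positive inside. At $Y_+$ it is either positive or falls monotonically to zero.
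2. $T>0$, $\gamma_S>0$ and the chemical potentials are Lipschitz functions on $[Y_-,Y_+]$, with $\lambda_j<e^{m_j/T}$ for every hadron.
3. $d\ln T/d\eta$ stays above a constant greater than $-1$.

The profiles of [5, 6] are admissible when cut at the beam rapidity 5.36. The freeze-out curve parameterization quoted in [6] gives $|d\ln T/d\eta|<0.09$ over this range, so condition 3 is mild.

We allow any finite list of resonances, with known branching ratios and arbitrary cascades. By boost invariance the feed-down from a parent $h$ is

$$\frac{dN^{h\to j}}{dy}=\int d^2P_T\int \mathcal D_{hj}(P_T,d\Delta)\;\frac{dN^h}{dy\,d^2P_T}(y-\Delta),\tag{5}$$

where $\mathcal D_{hj}$ is the distribution of the rapidity shift $\Delta$. Its total weight is the mean number of hadrons $j$ per decay. We assume only that a chain ending in a measured hadron releases at least one other massive particle. This admits the strong and weak decays and chains such as $\Sigma^0\to p\pi^-\gamma$. It omits rare, purely radiative transitions such as $\Delta\to N\gamma$.

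We shall use the variables

$$s=\frac{e^{-\eta}}{2T},\qquad t=\frac{e^{\eta}}{2T},\qquad \omega=m_je^{y},\qquad x=s\omega,\qquad z=\frac{m_j}{T}.\tag{6}$$

They satisfy $T=1/(2\sqrt{st})$, $\eta=\tfrac12\ln(t/s)$ and

$$X\equiv z\cosh(y-\eta)=s\omega+\frac{m_j^2t}{\omega}=x+\frac{z^2}{4x}.\tag{7}$$

The single fireball spectrum $\Psi_j$, including feed-down, is defined by

$$\frac{dN^j}{dy}=\frac{g_jm_j^2}{4\pi^2}\int d\eta\;VT\lambda_j\,\Psi_j .\tag{8}$$

Below, $C$ and $c$ denote positive constants that may change from line to line.

## 3. RESULTS AND DISCUSSION

**Theorem 1.** *If two admissible sources give the same final rapidity spectra of $\pi^+$, $\pi^-$, $K^+$, $K^-$, $p$ and $\bar p$ on an open interval of $y$, then they have the same $Y_\pm$ and the same functions $V$, $T$, $\mu_B$, $\mu_S$, $\mu_Q$ and $\gamma_S$.*

We treat each spectrum as a Laplace transform in $\omega$, as is done in the inverse black body problem [11]. A fireball first appears in the inverse transform at the point $s$, while its decay products appear only beyond $\kappa s$, with $\kappa>1$. The source can therefore be recovered step by step, as in the theory of delay equations [12]. The mass difference between protons and pions then supplies $t$.

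*Analyticity.* For real $y$ we have $E^*\ge m_j$ and $E^*\ge\gamma(1-v)m_T\cosh(y-\eta)$. Hence

$$\mathrm{Re}\,E^*(y+i\theta)\ \ge\ E^*(y)\Big[1-\frac{1-\cos\theta}{1-v}\Big].$$

With condition 2, this shows that Eqn. (1) is analytic and bounded by $Ce^{-cm_T}$ in a strip around the real $y$ axis. By Eqn. (5) the final spectra are also analytic and bounded there. Spectra that agree on an interval therefore agree for all $y$.

*The single fireball spectrum.* We claim that there are constants $c_0>0$, $\xi_0>0$, $d_0$ and $1<\kappa<1+\xi_0$, and an analytic function $\ell$, such that

$$\Psi_j=c_0x^{-\nu}\Big[e^{-x}+\int_0^{\xi_0}\!\ell(\xi,z^2)\,e^{-(1+\xi)x}d\xi+O(e^{-\kappa x})\Big],\qquad \ell(0,z^2)=d_0-\frac{z^2}{4}.\tag{9}$$

The estimate holds for $x\to\infty$, uniformly over the fireballs of both sources.

We first show that quantum statistics and decays affect only the last term. In the rest frame of any element of the fireball, a hadron of rapidity $y$ has

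$$E^*\ge m_j[\cosh(y-\eta)-1]\ge Tx-m_j.\tag{10}$$

The quantum correction to the integrand of Eqn. (1) is at most $CE^*e^{-2E^*/T}$. It therefore contributes $O(e^{-\kappa x})$ for any $\kappa<2$.

Now let a parent of mass $m_h$ decay into $j$ and a remainder of invariant mass at least $m_0>0$. Suppose $j$ carries the fraction $f$ of the parent's light-cone momentum along some axis. Energy-momentum conservation gives $m_h^2\ge m_j^2/f+m_0^2/(1-f)$. Thus $f\le1/q$, with one constant $q>1$ for the whole list of resonances. In the rest frame of the emitting element, we take the axis along the momentum of $j$ and find

$$2E^*-m_j\le E^*+|\mathbf p^*|\le 2E_h^*/q .$$

By Eqn. (10), only parents with $E_h^*/T\ge qx-C$ contribute to Eqn. (5). For any $\kappa<q$ their integrand in Eqn. (1) is at most $Ce^{-\kappa x}e^{-cP_T}$. The entire feed-down is therefore $O(e^{-\kappa x})$.

There remains the direct Boltzmann term. With $u=m_T/m_j$ and $\alpha^2=z^2(\gamma^2-1)(u^2-1)$, it equals

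$$\int dw(\gamma)\int_1^\infty u\,du\,\Big[uX\,I_0(\alpha)-\frac{\chi}{\gamma}\,\alpha I_1(\alpha)\Big]e^{-\gamma uX}.\tag{11}$$

Put $\gamma u=1+\xi$. Since $\alpha\le z(1+\xi)$, the region $\xi>\xi_0$ contributes $O(e^{-(1+\xi_0)x})$. In the remaining region, with $\xi_0$ small, put $\gamma=1+\xi\tau$ and $\zeta=1/x$. By Eqn. (7) its contribution is

$$xe^{-x}\int_0^{\xi_0}\xi^\nu e^{-\xi x}\,G(\zeta,\xi)\,d\xi,\tag{12}$$

where

$$G=(1+\xi)\,e^{-(1+\xi)z^2\zeta/4}\int_0^1\! d\tau\,\tau^{\nu-1}\frac{w_0(\gamma)}{\gamma^3}\Big[(1+\xi)\Big(1+\frac{z^2\zeta^2}{4}\Big)I_0(\alpha)-\chi\zeta\,\alpha I_1(\alpha)\Big].$$

Without transverse flow, the $\tau$ integral is replaced by the square bracket at $\gamma=1$.

The function $G$ is entire in $\zeta$ and $z^2$. It is analytic for $|\xi|\le2\xi_0$ if $\xi_0<1/2$ is small enough. So $G=\sum G_{kl}\zeta^k\xi^l$, with $|G_{kl}|\le C(2\xi_0)^{-l}$ for bounded complex $z^2$. Since $\alpha^2=O(\xi^2)$, the coefficients $G_{00}>0$ and $G_{01}$ do not depend on $z$, and $G_{10}=-z^2G_{00}/4$. We define

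$$c_i=\sum_{k+l=i}G_{kl}\,\Gamma(\nu+l+1),\qquad \ell(\xi,z^2)=\sum_{i\ge1}\frac{c_i}{c_0}\,\frac{\xi^{i-1}}{(i-1)!}.\tag{13}$$

The series converges for $|\xi|<2\xi_0$. Its value at $\xi=0$ is $d_0-z^2/4$, with $d_0=(\nu+1)G_{01}/G_{00}$.

Compare the integral in Eqn. (12) with $c_0x^{-\nu-1}[1+\int_0^{\xi_0}\ell\,e^{-\xi x}d\xi]$. Each power of $1/x$ acts as an integration, so both are Laplace transforms of functions of at most exponential growth. On $[0,\xi_0]$ both functions equal $\sum_i c_i\,\xi^{\nu+i}/\Gamma(\nu+i+1)$. The two transforms therefore differ by $O(e^{-\xi_0x})$. This proves Eqn. (9) for any $1<\kappa<\min(2,q,1+\xi_0)$.

*Reduction to an integral equation.* By conditions 2 and 3, $s(\eta)$ is decreasing and Lipschitz, with a Lipschitz inverse. We may thus regard $t$ and $\lambda_j$ as Lipschitz functions of $s$. Define

$$n(s)=c_0s^{-\nu}VT\Big|\frac{d\eta}{ds}\Big|,\qquad n_j=n\lambda_j,\qquad L_j(r,s,t)=\frac1s\,\ell\Big(\frac rs-1,\,4m_j^2st\Big),$$

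with $n=0$ outside the source. Eqns. (8) and (9) become

$$\frac{4\pi^2\omega^\nu}{g_jm_j^2}\frac{dN^j}{dy}=\int ds\,n_j(s)\Big[e^{-s\omega}+\int_s^{(1+\xi_0)s}\!L_j(r,s,t(s))\,e^{-r\omega}dr+O(e^{-\kappa s\omega})\Big].\tag{14}$$

The two identities on which the proof rests are

$$L_j(s,s,t)=\frac{d_0}{s}-m_j^2\,t,\qquad n_p\,n_{\bar p}=n_{\pi^+}n_{\pi^-}=n^2.\tag{15}$$

We also need a classical fact. If $R$ is integrable on $(0,\infty)$ and its Laplace transform is $O(e^{-r_1\omega})$ for real $\omega\to\infty$, then $R=0$ almost everywhere below $r_1$. Indeed, $\int_0^{r_1}R(r)e^{(r_1-r)\omega}dr$ is entire of exponential type, and it is bounded on the positive axis and in the closed left half plane. By the Phragmén-Lindelöf and Liouville theorems it is constant, and it vanishes as $\omega\to-\infty$.

Mark the second source by a tilde. Let $r_0>0$ be the supremum of those $r$ for which both sources contain the same fireballs with $s<r$, and suppose that $r_0$ is finite.

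The fireballs with $s<r_0$ cancel exactly between the two sources, together with their decay products. The error terms in Eqn. (14) from all other fireballs are $O(e^{-\kappa r_0\omega})$. By the fact just proved, the functions

$$R_j(r)=n_j(r)+\int_{r_0}^r n_j(s)\,L_j(r,s,t(s))\,ds\tag{16}$$

are the same for both sources at almost every $r$ in $(r_0,\kappa r_0)$.

*Uniqueness of the solution.* Suppose one source has no fireballs just above $r_0$. Then $R_j=0$ there, and by Gronwall's inequality the other has none either. This contradicts the choice of $r_0$. So both $n$ and $\tilde n$ are positive just above $r_0$. Put

$$D_j=\tilde n_j-n_j,\qquad U(r)=\int_{r_0}^r n\,(\tilde t-t)\,ds,\qquad Z(r)=\int_{r_0}^r\Big(|U|+\sum_j|D_j|\Big)ds .$$

Subtracting the two versions of Eqn. (16) gives

$$D_j(r)=-\int_{r_0}^rD_j(s)\,L_j(r,s,\tilde t(s))\,ds+\int_{r_0}^r\lambda_j(s)\,J_j(r,s)\,dU(s),\tag{17}$$

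where $J_j=-\int_0^1\partial_tL_j(r,s,t+\tau(\tilde t-t))\,d\tau$. The function $J_j$ is Lipschitz in $s$, uniformly in $r$, and $J_j(r,r)=m_j^2$ by Eqn. (15).

We use Eqn. (17) twice. First, Gronwall's inequality gives $|D_j|\le C\int_{r_0}^r n\,ds$. By condition 1 this is at most $C(r-r_0)\,n(r)$ near $r_0$, so

$$e_j\equiv D_j/n_j=O(r-r_0).\tag{18}$$

Second, an integration by parts gives

$$D_j=m_j^2\,\lambda_j\,U+O(Z).\tag{19}$$

The second identity in Eqn. (15) holds for both sources. Hence $(1+e_p)(1+e_{\bar p})=(1+e_{\pi^+})(1+e_{\pi^-})$. Multiplying by $n$ and using Eqn. (18), we get

$$\frac{D_p}{\lambda_p}+\frac{D_{\bar p}}{\lambda_{\bar p}}-\frac{D_{\pi^+}}{\lambda_{\pi^+}}-\frac{D_{\pi^-}}{\lambda_{\pi^-}}=n\,(e_{\pi^+}e_{\pi^-}-e_pe_{\bar p})=O\Big((r-r_0)\sum_j|D_j|\Big).$$

Inserting Eqn. (19) yields

$$2(m_p^2-m_\pi^2)\,|U|\le CZ+C(r-r_0)|U|.\tag{20}$$

For $r$ close to $r_0$ this gives $|U|\le CZ$, and then $|D_j|\le CZ$. Thus $Z'\le CZ$ with $Z(r_0)=0$, and so $Z=0$.

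It follows that $\tilde t=t$ and $\tilde n_j=n_j$ on an interval above $r_0$. These functions fix the fireballs completely. The pair $(s,t)$ gives $T$ and $\eta$, and $n$ gives $V$. The remaining parameters follow from

$$\frac{n_{\pi^+}}{n_{\pi^-}}=e^{2\mu_Q/T},\quad \frac{n_p}{n_{\bar p}}=e^{2(\mu_B+\mu_Q)/T},\quad \frac{n_{K^+}}{n_{K^-}}=e^{2(\mu_S+\mu_Q)/T},\quad \frac{n_{K^+}n_{K^-}}{n^2}=\gamma_S^2.\tag{21}$$

The sources therefore agree beyond $r_0$, a contradiction. Hence $r_0=\infty$, and Theorem 1 is proved.

The proof also gives the equations of the reconstruction. Suppose the source is known for $s<r_0$, starting from the forward end, where there is nothing to know. We subtract its full spectra, decays included. The remainder fixes $R_j$ on $(r_0,\kappa r_0)$. For smooth profiles, define

$$W_j(r)=\frac{1}{n_j(r)}\Big[R_j'(r)-\int_{r_0}^rn_j(s)\,\partial_rL_j(r,s,t(s))\,ds\Big].$$

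Differentiating Eqn. (16) and using Eqn. (15), we obtain

$$\frac{d\ln n_j}{dr}=W_j-\frac{d_0}{r}+m_j^2\,t,\qquad t(r)=\frac{W_{\pi^+}+W_{\pi^-}-W_p-W_{\bar p}}{2(m_p^2-m_\pi^2)},\tag{22}$$

with $n_j(r_0)=R_j(r_0)$. This is a closed system, and the temperature is $T=1/(2\sqrt{r\,t(r)})$. Each step advances $s$ by the factor $\kappa$, so finitely many steps cover the source.

We note three consequences for the earlier analyses.

First, a constant temperature [4, 6], a temperature on the freeze-out curve [5] and local strangeness neutrality are all decided by the spectra. Within the admissible class, no change of volume or chemical potentials can exactly imitate a change of $T(\eta)$.

Second, suppose that $\mu_Q=0$, $\gamma_S=1$ and $\mu_S$ is a given function of $T$ and $\mu_B$, as in [6]. The kaons are then not needed in the proof. The pion, proton and antiproton spectra determine the source, and with it every kaon and hyperon spectrum.

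Third, Ref. [6] uses separate normalizations for pions, kaons and baryons. For $\gamma_S=1$ this freedom does not spoil uniqueness. To see this, absorb the pion factor into $V$ and include the other two in $n_j$. At the smallest $s$ of either source nothing has to cancel, so Eqn. (18) still holds there. It forces the constants $n_pn_{\bar p}/n_{\pi^+}n_{\pi^-}$ and $n_{K^+}n_{K^-}/n_{\pi^+}n_{\pi^-}$ to agree between the sources. Theorem 1 then applies.

Next we consider direct Boltzmann emission without transverse flow, which is how the mesons are treated in [6]. Here a stronger statement holds. We let the emission weight $VT\lambda_j\,d\eta$ be replaced by any finite positive measure $d\Sigma(s,t)$ with compact support in $s,t>0$. Such a *general source* may have a whole distribution of temperatures at each rapidity.

**Theorem 2.** *In this setting, let a source have a single temperature $T(\eta)$ at each point of a finite closed interval, with $|\ln T(\eta)-\ln T(\eta')|<|\eta-\eta'|$ for $\eta\ne\eta'$. Then no other general source gives the same rapidity spectrum of one massive species on an open interval. In particular, that one spectrum determines both $V\lambda_j$ and $T$ wherever the source emits.*

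We use units with $m_j=1$, so that $X=s\omega+t/\omega$. Eqn. (11) gives

$$\Psi=\Big(1+\frac2X+\frac2{X^2}\Big)e^{-X}=\frac{2}{X^2}+\mathcal A[e^{-X}],\tag{23}$$

where

$$\mathcal A[H](s,t)=H(s,t)-2\int_0^1uH(us,ut)\,du=\int_0^1u^2\,\frac{d}{du}H(us,ut)\,du .$$

Let $\delta\Sigma$ be the difference of two sources with equal spectra. The function $\int 2X^{-2}d\delta\Sigma$ is analytic in $\omega$ outside two segments of the imaginary axis, which avoid the origin, and it vanishes at infinity. The function $\int\mathcal A[e^{-X}]\,d\delta\Sigma$ is analytic for all $\omega\neq0$. Their sum is zero, so the first extends to an entire function. By Liouville's theorem the two vanish separately.

Expanding the first in powers of $\omega^2$ gives $\int t^{-2}(s/t)^k\,d\delta\Sigma=0$ for all $k\ge0$. By the Weierstrass theorem,

$$\int\frac{\psi(\eta)}{st}\,d\delta\Sigma=0\quad\text{for every continuous }\psi.\tag{24}$$

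For the second we use the familiar link between exponentials on a hyperbola and the Klein-Gordon equation (see [13]). The Laurent coefficients of $e^{-s\omega-t/\omega}$ solve $\partial_s\partial_tH=H$, and their values on the axes span all polynomial data. On a square $[0,\Lambda]^2$ containing both sources in its interior, every solution obeys

$$H(s,t)=H(s,0)+H(0,t)-H(0,0)+\int_0^s\!\!\int_0^tH .$$

By iteration, $H$ depends continuously on its axis values in the uniform norm. Therefore

$$\int\mathcal A[H]\,d\delta\Sigma=0\quad\text{for every }C^1\text{ solution }H.\tag{25}$$

We now choose a solution that produces a definite sign, in the spirit of Novikov's argument for the inverse potential problem [14]. By the slope condition, the given source lies on a strictly decreasing curve in the $(s,t)$ plane. Extend it to a continuous, strictly decreasing curve $t=t_c(s)$ from $(0,\Lambda)$ to $(\Lambda,0)$, with inverse $s_c(t)$. Let $\triangle(s,t)$ be the region bounded by this curve and by the horizontal and vertical lines through $(s,t)$. Solve

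$$H(s,t)=1+\iint_{\triangle(s,t)}H\tag{26}$$

by iteration. The $k$-th term is nonnegative and at most $\Lambda^{2k}/k!^2$, so the series converges and $H\geq1$. Moreover,

$$\partial_sH=\int_{t_c(s)}^tH\,dt',\qquad \partial_tH=\int_{s_c(t)}^sH\,ds'.$$

Thus $\partial_s\partial_tH=H$. Both first derivatives are positive above the curve and negative below it.

A ray of fixed $\eta$ crosses the curve exactly once. Along the ray, with $\varrho=\sqrt{st}$,

$$st\,\mathcal A[H]=\int_0^\varrho\varrho'^2\,\partial_{\varrho'}H\,d\varrho'.$$

This has a strict minimum at the crossing, whose value $\psi(\eta)$ is continuous in $\eta$. So $\mathcal A[H]-\psi(\eta)/st$ is nonnegative and vanishes only on the curve. Its integral over the given source is zero. By Eqns. (24) and (25), so is its integral over the competing source, which must therefore lie on the curve too. Eqn. (24) then shows that the weights along the curve are equal. This proves Theorem 2.

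Neither the finite extent nor the single-valued temperature of the given source can be dropped from Theorem 2. Without finite extent, take fireballs at temperature $T_1$ distributed like the single fireball spectrum at $T_2$. Exchanging $T_1$ and $T_2$ gives the same spectrum, since convolution is commutative. As for the temperature, Eqn. (23) satisfies

$$(\partial_s\partial_t-1)^2(s\partial_s+t\partial_t+2)\,\Psi=0.$$

Take a source with a continuous positive density in some region of the $(s,t)$ plane, and let $\beta$ be a smooth function with compact support there. Adding a small multiple of $(s\partial_s+t\partial_t)(\partial_s\partial_t-1)^2\beta$ to the density leaves the spectrum unchanged.

Finally we turn to spectra of finite accuracy, again in the full model. Consider the admissible sources on a fixed interval whose profiles have common bounds and Lipschitz constants. Let $V$, $T$ and $\gamma_S$ be bounded away from zero, and let conditions 2 and 3 hold with fixed margins. This family is compact by the Arzelà-Ascoli theorem. The map from profiles to spectra is continuous, and by Theorem 1 it is one-to-one, so its inverse is continuous. Thus, within this family, any sequence of fits whose residuals tend to zero on an interval converges uniformly to the true profiles.

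The convergence can be slow. Take constant $T$, $\lambda_j$ and $\gamma_{\max}$. By analyticity in a strip, the $k$-th derivative of $\Psi_j$ in $y$ is at most $Ck!/\theta^k$ for some $\theta>0$, which we choose below $(Y_+-Y_-)/3$. Start from a triangular function $F$ of height and half-width $\epsilon=\theta/k$, and apply $F(\eta)\to[F(\eta+\epsilon)-F(\eta)]/2$ to it $k$ times. The result $\delta V$ has slope at most 1. Adding it to a constant $V$ gives

$$\max|\delta V|\ge\frac{\theta}{k(k+1)},\qquad \Big|\delta\frac{dN^j}{dy}\Big|\le C\Big(\frac{\epsilon}{2}\Big)^k\frac{k!}{\theta^k}\le C\,2^{-k}.\tag{27}$$

No power of the error in the spectra can therefore bound the error in the profiles. Eqn. (22) will need regularization before it is applied to data, and the theorems do not imply that present data constrain regions far outside the acceptance. We have made no new fit here.

In summary, the rapidity spectra of charged pions, kaons, protons and antiprotons admit at most one admissible description in the extended thermal model. This holds with six free profiles, quantum statistics, decay cascades and a prescribed transverse flow, and the profiles obey the explicit equations (21) and (22). For direct Boltzmann emission without transverse flow, one spectrum already fixes the temperature profile. For a given flow and decay table, the ambiguity between admissible profiles thus comes only from the finite accuracy and sampling of the data.
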